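\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\Con}{\mathscr C}
\newcommand{\Cinf}{\mathscr C^\infty}
\newcommand{\pa}{\partial}
\newcommand{\dnu}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\curve}{\mathsf c}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

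\begin{document}

\title[Surface waves and logarithmic decay]{Damped Wave Equation with a
Dynamic Boundary Condition: A Geometric Criterion for the Logarithmic Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the wave equation with boundary inertia and an arbitrary localized
damping, Buffe, Gonzalez Martinez, Le Rousseau, and Robbiano bounded the
resolvent by $e^{C\sigma^2}$, in place of the classical $e^{C|\sigma|}$, and
gave separable examples that attain this bound. This work identifies the
geometric cause of the loss. If every geodesic \emph{of the dynamic boundary}
meets the damping, the classical bound and the energy decay $(\log t)^{-2}$
hold, with no assumption on the interior rays. In every dimension, this
condition is necessary and sufficient for the classical bound to hold stably
under perturbation: if it fails, the growth $e^{c\sigma^2}$ occurs for
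arbitrarily close configurations. Moreover, in every real-analytic geometry
where the damping stays away from one dynamic component, the decay rate is
exactly $(\log t)^{-1}$. All intermediate powers of $\log t$ also occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A wall that carries mass obeys its own equation of motion. For the wave
equation, the simplest such law is the dynamic boundary condition
$\dnu u+\pa_t^2u=0$. In dimension one, it describes a rod with a tip mass. In
higher dimensions, energy can also travel along the wall, and two families of
waves coexist. Both are explicit in the half-space $\{x_d>0\}$, at a time
frequency $\sigma\gg1$.
\begin{enumerate}
\item \textbf{Body waves.} A plane wave with spatial frequency $|\xi|=\sigma$
is reflected with the coefficient $-1+O(\sigma^{-1})$, almost as by a fixed
wall.
\item \textbf{Surface waves.} The function
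$$
u=e^{i\sigma t+ix'\cdot\xi'}e^{-\sigma^2x_d},\qquad |\xi'|^2=\sigma^4+\sigma^2,
$$
is also a solution. It lives in a layer of width $\sigma^{-2}$, and its spatial
frequency is of order $\sigma^2$.
\end{enumerate}
Tunneling toward a distant damping region costs a factor that is exponential in
the spatial frequency. One thus expects a cost $e^{C\sigma}$ for the first
family and $e^{C\sigma^2}$ for the second. The larger cost is the one found in
\cite{BGLR}. The present article asks in which geometries it actually occurs.
The answer is a control condition for the geodesic flow of the boundary.

\subsection{Setting and functional framework}
Suppose $(\M,g)$ is a smooth compact connected Riemannian manifold of dimension
$d\geq2$. Its boundary is the disjoint union of $\Gamma_0$ and $\Gamma_1$, each
a nonempty union of components of $\pa\M$. Write $g_\pa$ for the induced metric
on $\Gamma_1$, $\nu$ for the outward unit normal, and $P=-\Delta_g$. Suppose
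$m\in\Cinf(\Gamma_1)$ is positive, and $a\in\Con(\M)$ and
$\alpha\in\Con(\Gamma_1)$ are nonnegative and not both identically zero.
Consider
\begin{equation}\label{eq:system}
\begin{cases}
\pa_t^2u+Pu+a\,\pa_tu=0&\text{in }\M\times(0,+\infty),\\
\dnu u+m\,\pa_t^2u+\alpha\,\pa_tu=0&\text{on }\Gamma_1\times(0,+\infty),\\
u=0&\text{on }\Gamma_0\times(0,+\infty).
\end{cases}
\end{equation}
The two systems of \cite{BGLR} correspond to $m=1$, with $a=0$ or $\alpha=0$.

Let $H^1_{\Gamma_0}(\M)$ be the space of $H^1$ functions that vanish on
$\Gamma_0$, and set
$$
\mathscr D=\{u\in H^1_{\Gamma_0}(\M);\ Pu\in L^2(\M),\
\dnu u_{|\Gamma_1}\in L^2(\Gamma_1)\}.
$$
Equip $\Hs=H^1_{\Gamma_0}(\M)\times L^2(\M)\times L^2(\Gamma_1)$ with the norm
$$
\|(u,v,w)\|_\Hs^2=\int_\M\big(|\nabla u|^2+|v|^2\big)+\int_{\Gamma_1}m|w|^2 .
$$
For $W=(u,\pa_tu,\pa_tu_{|\Gamma_1})$, System~\eqref{eq:system} reads $W'=AW$,
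where
\begin{gather*}
A(u,v,w)=\big(v,\,-Pu-av,\,-m^{-1}(\dnu u+\alpha w)\big),\\
D(A)=\{(u,v,v_{|\Gamma_1});\ u\in\mathscr D,\ v\in H^1_{\Gamma_0}(\M)\}.
\end{gather*}
The operator $A$ generates a contraction semigroup and has no spectrum on
$i\R$; see Section~\ref{sec:spectral}. The energy is $\frac12\|W(t)\|_\Hs^2$.
For $k\in\N^*$, its decay for data in $D(A^k)$ is measured by
$$
\En_k(t)=\sup\big\{\tfrac12\|e^{tA}W_0\|_\Hs^2;\ \|A^kW_0\|_\Hs\leq1\big\}.
$$
For $p\in[1,2]$, consider the resolvent estimate
\begin{equation}\label{eq:Rp}
\|(i\sigma-A)^{-1}\|_{\mathscr L(\Hs)}\leq Ce^{C|\sigma|^p},\qquad\sigma\in\R .
\end{equation}
By the theorem of Batty and Duyckaerts \cite{BD}, it implies
\begin{equation}\label{eq:BD}
\En_k(t)\leq C_k\log(2+t)^{-2k/p},\qquad k\in\N^*,\ t\geq0.
\end{equation}
In \cite{BGLR}, estimate \eqref{eq:Rp} is proven with $p=2$.

\subsection{Main results}
The damped part of the dynamic boundary is the open set
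$$
\Gamma_+=\{x\in\Gamma_1;\ a(x)+\alpha(x)>0\}.
$$
\begin{definition}[surface control]
The \emph{surface control condition} holds if every complete geodesic of the
closed manifold $(\Gamma_1,m^2g_\pa)$ meets $\Gamma_+$.
\end{definition}
This condition says nothing about the rays inside $\M$, which may be stably
trapped away from the damping. Yet it removes the whole loss due to the boundary
inertia.

\begin{theorem}\label{thm:main}
Suppose the surface control condition holds. Then, \eqref{eq:Rp} holds with
$p=1$. Consequently, for any $k\in\N^*$,
$$
\En_k(t)\leq\frac{C_k}{\log(2+t)^{2k}},\qquad t\geq0.
$$
\end{theorem}
The exponent $p=1$ cannot be lowered in general; see Remark~\ref{rem:one}.

The condition is also necessary, if one asks for a bound that survives small
perturbations. Fix $\M$ and $m=1$. Call \emph{configuration} a triple
$(g,a,\alpha)$ as above, with $g$ smooth. Measure the distance between two
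configurations by
$$
\|\tilde g-g\|_{\Con^0(\M)}+\|\tilde g_\pa-g_\pa\|_{\Con^1(\Gamma_1)}
+\|\tilde a-a\|_{L^\infty}+\|\tilde\alpha-\alpha\|_{L^\infty}.
$$
\begin{theorem}[geometric criterion]\label{thm:criterion}
Suppose $d\geq2$ and $m=1$. The following properties of a configuration are
equivalent.
\begin{enumerate}
\item The surface control condition holds.
\item Every sufficiently close configuration satisfies \eqref{eq:Rp} with $p=1$.
\item Every sufficiently close configuration satisfies
$\|(i\sigma-A)^{-1}\|_{\mathscr L(\Hs)}\leq e^{o(\sigma^2)}$ as
$|\sigma|\to\infty$.
\end{enumerate}
In \emph{(2)} and \emph{(3)}, the constants may depend on the configuration.
\end{theorem}

If a whole component is undamped and analytic, the slow rate occurs with no
perturbation and no symmetry.

\begin{theorem}[exact rate in analytic geometries]\label{thm:analytic}
Suppose $\Gamma_*$ is a component of $\Gamma_1$ near which $\M$, $g$, and $m$
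are real-analytic up to the boundary. Suppose $a$ and $\alpha$ vanish in a
neighborhood of $\Gamma_*$. Then, for any $k\in\N^*$, there exists $C_k>0$ such
that
$$
\frac{C_k^{-1}}{(\log t)^{k}}\leq\En_k(t)\leq\frac{C_k}{(\log t)^{k}}
\qquad\text{for all large }t.
$$
\end{theorem}
This covers all Euclidean domains with an analytic boundary, if $m=1$ and the
damping is supported in the interior. If $d=2$, the geodesics of $\Gamma_1$ are
its components, and one obtains an alternative for each fixed system.

\begin{corollary}[dimension two]\label{cor:2d}
Suppose $d=2$, the data $\M$, $g$, $m$ are real-analytic near $\Gamma_1$, and
$a$ vanishes near $\Gamma_1$. If $\alpha$ vanishes identically on some component
of $\Gamma_1$, then $\En_k(t)\eqsim(\log t)^{-k}$ for large $t$. Otherwise,
$\En_k(t)\lesssim(\log t)^{-2k}$.
\end{corollary}
The second conclusion does not use analyticity. In particular, the rate of
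\cite[Theorem~1.2]{BGLR} for boundary damping is never optimal if $d=2$ and
$\Gamma_1$ is connected.

Dampings that are flat at the wall produce all the intermediate rates.

\begin{proposition}[intermediate rates]\label{prop:intermediate}
Suppose $\M$, $g$, and $m$ are real-analytic near $\Gamma_1$. Suppose $\alpha=0$
and $a=\exp(-\dist(\cdot,\Gamma_1)^{-\beta})$ near $\Gamma_1$, with
$\beta\geq1$. Then, for any $k\in\N^*$,
$\En_k(t)\eqsim(\log t)^{-k(1+1/\beta)}$ for large $t$.
\end{proposition}
The case $\beta=1$ shows that surface control is not necessary for a single
system to decay at the classical rate. Thus, the perturbations cannot be omitted
from Theorem~\ref{thm:criterion}. No classification of all individual systems is
claimed here.

Finally, the classical rate can be restored in any geometry by grading the mass.

\begin{proposition}[graded mass]\label{prop:mass}
Suppose $\Gamma_+$ meets every component of $\Gamma_1$. Then, there exists a
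positive $m\in\Cinf(\Gamma_1)$ for which the surface control condition holds.
\end{proposition}

\subsection{Background}
For static boundary conditions, exponential decay is governed by the geometric
control condition of Rauch and Taylor \cite{RT} and Bardos, Lebeau, and Rauch
\cite{BLR}. Without that condition, Lebeau \cite{Le} and Lebeau and Robbiano
\cite{LR} proved \eqref{eq:Rp} with $p=1$. The same exponent was obtained by
Cornilleau and Robbiano \cite{CR} for the Zaremba condition, and by Buffe
\cite{Bu} for the Ventcel condition, which contains a boundary Laplacian. For
the dynamic Ventcel condition, Parada and Vanspranghe \cite{PV} found the
optimal polynomial rate under geometric control.

Without a boundary Laplacian, Li, Liang, and Xiao \cite{LLX} obtained polynomial
decay by multipliers, for a damping acting on all of $\Gamma_1$. The closest work
is that of Buffe, Gonzalez Martinez, Le Rousseau, and Robbiano \cite{BGLR}. They
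prove \eqref{eq:Rp} with $p=2$ by local Carleman estimates, and they show that
this exponent is attained for product metrics over tori and spheres. Their
quasi-modes are the surface waves above, and their ansatz is used again in
Section~\ref{sec:optimality}. Localized damping of waves with this dispersion
relation is also studied by Alazard, Marzuola, and Wang \cite{AMW} for a water
wave model.

The proof of Theorem~\ref{thm:main} uses the weights of Fursikov and Imanuvilov
\cite{FI}, which are constant on the unobserved boundary. Global estimates with
such weights are well known; see \cite{Fu} for stabilization, \cite{BCD} for
logarithmic stability without boundary conditions, and \cite[Appendix~A]{LL}.
The new ingredient is Proposition~\ref{prop:trace}. It shows that, under surface
control, the boundary trace of a quasi-mode has an $H^1$ norm of order $\sigma$
rather than $\sigma^2$. The two estimates can be combined because the weight is
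minimal on the boundary.

Theorem~\ref{thm:analytic} is related to the exponential decay of Steklov
eigenfunctions, due to Polterovich, Sher, and Toth \cite{PST} and Galkowski and
Toth \cite{GT}; see \cite{HK} for Robin eigenfunctions at nonpositive energies.
Here, body waves are present at the same frequency, as for the Rayleigh
resonances studied by Vodev \cite{Vo}. They are removed by penalizing the low
tangential frequencies, and an Agmon-type estimate in frequency shows that the
penalization has an exponentially small effect.

For the necessity in Theorem~\ref{thm:criterion}, the closest results are
Rifford's $\Con^1$ closing lemma \cite{Ri} and Ralston's quasi-modes along stable
closed geodesics \cite{Ra}. Exponential accuracy is needed here, so a direct
construction is given. Self-crossings are handled with the elliptic coordinates
behind the bouncing ball modes of Keller and Rubinow \cite{KR}.

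\subsection{Outline}
Section~\ref{sec:psido} introduces the boundary operator that describes the
surface waves. Section~\ref{sec:Carleman} contains the Carleman estimate and the
trace estimate. Theorem~\ref{thm:main} and Proposition~\ref{prop:mass} are proven
in Section~\ref{sec:resolvent}, Theorem~\ref{thm:analytic} and
Proposition~\ref{prop:intermediate} in Section~\ref{sec:analytic}, and
Theorem~\ref{thm:criterion} in Section~\ref{sec:optimality}.

\subsection{Notation}
The norm of $L^2(\M)$ is written $\|\cdot\|$. The norm of $H^s(\Gamma_1)$, or of
$H^s(\Gamma_*)$, is written $|\cdot|_s$, and $(\cdot,\cdot)_\pa$ is the $L^2$
inner product on the boundary. Set
$$
P_\sigma=P-\sigma^2,\qquad B_\sigma u=(\dnu u-\sigma^2mu)_{|\Gamma_1},\qquad
r=\dist(\cdot,\Gamma_1).
$$
Near $\Gamma_1$, one has $g=dr^2+g_r$ in normal geodesic coordinates. The
positive constants $C$, $c$, and those implied by $\lesssim$ and $\eqsim$, do not
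depend on the large parameters or on the functions being estimated.

\subsection{AI disclaimer}
This article, including its proofs, was written by an AI system.

\section{Pseudo-differential operators on the boundary}\label{sec:psido}

\subsection{The surface wave operator}
For $w$ defined on $\Gamma_1$, let $Ew$ be the harmonic function equal to $w$ on
$\Gamma_1$ and to $0$ on $\Gamma_0$, and set $\Lambda w=\dnu Ew_{|\Gamma_1}$. Let
$G$ be the inverse of $P$ with the Dirichlet condition on all of $\pa\M$. By
Green's formula, the $L^2$-adjoint of $E$ is $E^*f=-\dnu Gf_{|\Gamma_1}$. Hence,
the maps
\begin{equation}\label{eq:mapping}
G:H^s(\M)\to H^{s+2}(\M),\qquad E^*:H^s(\M)\to H^{s+1/2}(\Gamma_1),\qquad s\geq0,
\end{equation}
are bounded. In particular, $\|Ew\|\lesssim|w|_0$.

Recall that $\Lambda$ is a self-adjoint classical pseudo-differential operator of
order one, with principal symbol $|\xi|_{g_\pa}$ \cite{LU}. It is positive
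definite since $\Gamma_0\neq\emptyset$. The operator $E^*E$ is the product of a
trace operator and a Poisson operator, so it is a classical pseudo-differential
operator of order $-1$ \cite{BdM71}. By the holomorphic functional calculus,
$S=(m+E^*E)^{1/2}$ is an invertible classical operator of order zero, with
principal symbol $m^{1/2}$. Set
$$
L=S^{-1}\Lambda S^{-1}.
$$
This operator is positive definite and elliptic of order one, so
$|z|_s\eqsim|L^sz|_0$. Its principal symbol is $m^{-1}|\xi|_{g_\pa}$, whose
Hamiltonian flow $\Phi^t$ is the unit speed geodesic flow of $m^2g_\pa$.

\begin{lemma}\label{lem:Hautus}
Suppose $\chi\in\Cinf(\Gamma_1;\R)$ and every geodesic of $m^2g_\pa$ meets
$\{\chi\neq0\}$. Then,
$$
|z|_0\lesssim|(L-\lambda)z|_0+|\chi S^{-1}z|_0+|z|_{-1/2},
\qquad\lambda\in\R,\ z\in H^1(\Gamma_1).
$$
\end{lemma}
\begin{proof}
The argument is classical; see \cite{RT,BZ}. Set $X=\chi S^{-1}$. By Egorov's
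theorem, $\int_{-T}^Te^{itL}X^*Xe^{-itL}dt$ is an operator of order zero with
principal symbol $\int_{-T}^T(\chi^2/m)\circ\Phi^t\,dt$. By compactness, this
symbol is positive for $T$ large. The G{\aa}rding inequality gives
$$
|z|_0^2\lesssim\int_{-T}^T|Xe^{-itL}z|_0^2\,dt+|z|_{-1/2}^2 .
$$
Conclude with $|e^{-itL}z-e^{-it\lambda}z|_0\leq|t|\,|(L-\lambda)z|_0$.
\end{proof}

\subsection{Operators with analytic coefficients}\label{sec:weights}
Suppose $(\Gamma_*,g_\pa)$ is a real-analytic component of $\Gamma_1$. On
$\Gamma_*$, set $J=(-\Delta_{g_\pa})^{1/2}$ and $\pi_j=\mathbf 1_{[j,j+1)}(J)$ for
$j\in\N$. The following theorem is due to Boutet de Monvel \cite{BdM78}; see
\cite[Theorem~7.1]{Ze} for a proof.

\emph{Suppose $\eps>0$ is small, and let $\Sigma_\eps$ be the boundary of the
Grauert tube of radius $\eps$ around $\Gamma_*$. For any $s$, the map that sends
$w$ to the restriction to $\Sigma_\eps$ of the holomorphic extension of
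$e^{-\eps J}w$ is an isomorphism from $H^s(\Gamma_*)$ onto the space of boundary
values of holomorphic functions that lie in $H^{s+(d-2)/4}(\Sigma_\eps)$.}

\begin{lemma}\label{lem:conjugation}
Suppose $s\in\{0,1\}$ and $T$ is a symmetric differential operator of order $2s$
on $\Gamma_*$, with analytic coefficients. There exist $C,\delta_0>0$ such that
the following holds. If $(\phi_j)$ is a bounded real sequence with
$|\phi_j-\phi_l|\leq|j-l|$, if $0\leq\delta\leq\delta_0$, and if
$\Theta=\sum_je^{\delta\phi_j}\pi_j$, then
$$
|(\Theta T\Theta^{-1}-T)w|_{-s}\leq C\delta|w|_s.
$$
The constants are uniform for families of operators whose coefficients are
holomorphic and bounded in a fixed complex neighborhood of $\Gamma_*$.
\end{lemma}
\begin{proof}
Fix $\eps$ so small that $T$ extends holomorphically beyond $\Sigma_\eps$. The
Cauchy--Riemann equations express the normal derivative of a holomorphic function
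on $\Sigma_\eps$ by a tangential one. Thus, $T$ acts on boundary values as a
differential operator of order $2s$ on $\Sigma_\eps$. By the above theorem,
$e^{\eps J}Te^{-\eps J}$ is bounded from $H^{2s}$ to $L^2$. For $j\geq l$, this
gives
$$
\|\pi_jT\pi_l\|_{\mathscr L(L^2)}\lesssim(1+l)^{2s}e^{-\eps(j-l)}
\leq(1+j)^s(1+l)^se^{-\eps|j-l|}.
$$
By symmetry, the last bound holds for all $j,l$. The corresponding block of
$\Theta T\Theta^{-1}-T$ is $(e^{\delta(\phi_j-\phi_l)}-1)\pi_jT\pi_l$, and the
scalar factor is at most $\delta|j-l|e^{\delta|j-l|}$ in modulus. Schur's test
concludes the proof, with $\delta_0=\eps/2$.
\end{proof}

\section{Global Carleman estimate and trace estimate}\label{sec:Carleman}

In this section, $\sigma\geq1$, $\lambda=\sigma^2$, and
$u\in\Cinf(\M)\cap H^1_{\Gamma_0}(\M)$. Set $w=u_{|\Gamma_1}$, $f=P_\sigma u$,
$h=B_\sigma u$, and
$$
\sN=\|u\|+|w|_0,\qquad
\sD=\|f\|+|h|_0+\|a^{1/2}u\|+|\alpha^{1/2}w|_0 .
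$$
The goal is to bound the norm $\sN$ by the data $\sD$. Green's formula gives
$\|\nabla u\|^2\lesssim\lambda\sN^2+\sD\sN$, and hence
\begin{equation}\label{eq:H1}
\|u\|_{H^1(\M)}+|w|_{1/2}\lesssim\sigma\sN+\sD.
\end{equation}
Moreover,
\begin{equation}\label{eq:Green}
u=Ew+G(\lambda u+f),\qquad
\Lambda w-\lambda mw=\lambda E^*u+E^*f+h,
\end{equation}
where the second identity is the normal derivative of the first.

\subsection{The Carleman estimate}
If $a\not\equiv0$, choose a nonempty open set
$\omega\Subset\{a>0\}\setminus\pa\M$ and set $\Gamma=\emptyset$. Otherwise, choose
a nonempty open set $\Gamma\Subset\{\alpha>0\}$ and set $\omega=\emptyset$. There
exists $\psi\in\Cinf(\M)$ such that
$$
\psi\geq0\ \text{in }\M,\qquad\psi=0\ \text{on }\pa\M\setminus\Gamma,\qquad
d\psi\neq0\ \text{in }\M\setminus\omega .
$$
In the first case, this is the construction of \cite[Lemma~1.1]{FI}: take a
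boundary defining Morse function and move its critical points into $\omega$ by a
diffeomorphism. In the second case, enlarge $\M$ by pushing out a part of
$\Gamma$, and move the critical points into the added region.

Set $\varphi=e^{\gamma\psi}-1$ and $q_0=\gamma^2e^{\gamma\psi}|\nabla\psi|^2$. One
has $\nabla^2\varphi=e^{\gamma\psi}(\gamma^2d\psi\otimes d\psi+\gamma\nabla^2\psi)$.
Thus, $\gamma$ can be fixed so large that
\begin{equation}\label{eq:convex}
2\nabla^2\varphi+q_0\,g\geq c\,g,\qquad
2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-q_0|\nabla\varphi|^2\geq c
\qquad\text{in }\M\setminus\omega.
\end{equation}

\begin{proposition}[Carleman estimate]\label{prop:Carleman}
There exist $C>0$ and $\tau_*\geq1$ such that, for $\tau\geq\tau_*\sigma$,
$$
\|e^{\tau\varphi}u\|+|w|_0\leq\frac C\tau|w|_1+C\|e^{\tau\varphi}f\|
+Ce^{C\tau}\big(\|u\|_{H^1(\omega)}+|w|_{H^1(\Gamma)}+|\dnu u|_{L^2(\Gamma)}\big).
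$$
\end{proposition}
\begin{proof}
One may assume that $u$ is real. Set $v=e^{\tau\varphi}u$, $q=\Delta_g\varphi+q_0$,
and $V=\tau^2|\nabla\varphi|^2+\sigma^2$. Then,
$-e^{\tau\varphi}f=P_2v+P_1v+\tau q_0v$, with
$$
P_2v=\Delta_gv+Vv,\qquad P_1v=-2\tau\nabla\varphi\cdot\nabla v-\tau qv .
$$
Integration by parts gives
\begin{align*}
\tau^{-1}\int_\M P_2v\,P_1v
={}&\int_\M\Big(2\nabla^2\varphi(\nabla v,\nabla v)+q_0|\nabla v|^2
+v\nabla q\cdot\nabla v\Big)\\
&+\int_\M\Big(2\tau^2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-q_0V\Big)v^2
+\int_{\pa\M}\mathscr B,
\end{align*}
where
$$
\mathscr B=\dnu\varphi\,(|\nabla v|^2-Vv^2)-2\dnu v\,\nabla\varphi\cdot\nabla v
-qv\,\dnu v.
$$
By \eqref{eq:convex}, if $\tau_*$ is large, the sum of the interior integrands is
at least $c(|\nabla v|^2+\tau^2v^2)$ in $\M\setminus\omega$.

On $\pa\M\setminus\Gamma$, the function $\varphi$ attains its minimum $0$. There,
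$\nabla\varphi=-b\nu$ with $b\geq c$, and $v$ and $u$ have the same value and the
same tangential gradient $\nabla'$. Hence, for $\tau$ large,
$$
\mathscr B=b\big((\dnu v)^2-|\nabla'u|^2+Vu^2\big)-qu\,\dnu v
\geq c\tau^2u^2-C|\nabla'u|^2 .
$$
This lower bound vanishes on $\Gamma_0$. The contributions of $\omega$ and
$\Gamma$ are bounded by the square of the last term of the statement. Finally,
$$
\int_\M P_2v\,P_1v\leq\tfrac12\|P_2v+P_1v\|^2
\lesssim\|e^{\tau\varphi}f\|^2+\tau^2\|v\|^2 .
$$
The last term is absorbed by $c\tau^3\|v\|^2$. Dividing by $\tau^3$ gives the
result.
\end{proof}

\begin{corollary}\label{cor:Carleman}
There exists $C>0$ such that
\begin{equation}\label{eq:key}
\sN\leq\frac C\tau|w|_1+Ce^{C\tau}\sD,\qquad\tau\geq\tau_*\sigma.
\end{equation}
\end{corollary}
\begin{proof}
The Caccioppoli inequality gives $\|u\|_{H^1(\omega)}\lesssim\sigma\sD$, and the
boundary condition gives $|\dnu u|_{L^2(\Gamma)}\lesssim\lambda\sD$. It remains to
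bound $|w|_{H^1(\Gamma)}$. Choose $\chi\in\Cinf_c(\{\alpha>0\})$ equal to $1$ on
$\Gamma$. By \eqref{eq:Green},
$$
\Lambda(\chi w)=\chi(\lambda mw+E^*f+h)+\big(\lambda\chi E^*u+[\Lambda,\chi]w\big).
$$
The first term is $O(\lambda\sD)$ in $L^2$. The commutator has order zero, so by
\eqref{eq:mapping} and \eqref{eq:H1} the second term is $O(\lambda(\sN+\sD))$ in
$H^{1/2}$. Applying $\Lambda^{-1}$, write $\chi w=w_1+w_2$ with
$|w_1|_1\lesssim\lambda\sD$ and $|w_2|_{3/2}\lesssim\lambda(\sN+\sD)$. One also has
$|w_2|_0\leq|\chi w|_0+|w_1|_0\lesssim\lambda\sD$. Interpolation yields
$$
|\chi w|_1\lesssim\lambda\,\sD^{1/3}(\sN+\sD)^{2/3}.
$$
Insert these bounds in Proposition~\ref{prop:Carleman}, and use $\varphi\geq0$,
$\lambda\leq\tau^2$, and the Young inequality.
\end{proof}

\subsection{The trace estimate}
By \eqref{eq:key}, the exponential cost is set by the size of $|w|_1/\sN$. For a
surface wave, this ratio is of order $\sigma^2$.

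\begin{proposition}[trace estimate]\label{prop:trace}
In any geometry, one has
\begin{equation}\label{eq:trace1}
|w|_1\lesssim\sigma\sN+\sigma^2|w|_0+\sigma^2\sD.
\end{equation}
If the surface control condition holds, then
\begin{equation}\label{eq:trace2}
|w|_1\lesssim\sigma\sN+\sigma^4\sD.
\end{equation}
\end{proposition}
\begin{proof}
The term $\lambda E^*u$ in \eqref{eq:Green} is too large to be treated as an
error. Substitute the first identity of \eqref{eq:Green} in it, and set $z=Sw$.
This gives $(L-\lambda)z=F_1+F_2$, with
$$
F_1=\lambda^2S^{-1}E^*Gu,\qquad F_2=S^{-1}(\lambda E^*Gf+E^*f+h).
$$
By \eqref{eq:mapping},
\begin{equation}\label{eq:F}
|F_1|_{5/2}\lesssim\lambda^2\sN,\qquad|F_2|_0\lesssim\lambda\sD.
\end{equation}
Since $\lambda Gu=u-Ew-Gf$, one also has $|F_1|_{1/2}\lesssim\lambda(\sN+\sD)$. By
interpolation, $|F_1|_1\lesssim\lambda^{5/4}(\sN+\sD)$.

Choose $\theta\in\Cinf_c((1/4,4);[0,1])$ equal to $1$ on $[1/2,2]$. Set
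$z_1=\theta(L/\lambda)z$ and $z_2=z-z_1$.

\smallskip\noindent\textbf{Elliptic frequencies.}
If $t>0$ and $\theta(t/\lambda)\neq1$, then $|t-\lambda|\geq(t+\lambda)/3$. The
spectral theorem gives
$$
|z_2|_1\lesssim\lambda^{-1}|F_1|_1+|F_2|_0\lesssim\lambda^{1/4}\sN+\lambda\sD .
$$
As $|z_1|_1\lesssim\lambda|z_1|_0$, one obtains
\begin{equation}\label{eq:trace0}
|w|_1\lesssim\sigma\sN+\lambda|z_1|_0+\lambda\sD .
\end{equation}
Since $|z_1|_0\lesssim|w|_0$, this proves \eqref{eq:trace1}.

\smallskip\noindent\textbf{Surface wave frequencies.}
Assume surface control. By compactness of the unit sphere bundle, there exists
$\chi\in\Cinf_c(\Gamma_+)$ that fulfills the assumption of Lemma~\ref{lem:Hautus}.
By \eqref{eq:F} and the spectral localization of $z_1$,
$$
|(L-\lambda)z_1|_0\lesssim\lambda^{-5/2}|F_1|_{5/2}+|F_2|_0
\lesssim\lambda^{-1/2}\sN+\lambda\sD,\qquad
|z_1|_{-1/2}\lesssim\lambda^{-1/2}\sN.
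$$
Set $X=\chi S^{-1}$. The operator $[X,L]$ is bounded on $L^2$, so
$[X,e^{itL/\lambda}]=O(|t|/\lambda)$. The Fourier inversion formula for $\theta$
then gives $[X,\theta(L/\lambda)]=O(1/\lambda)$. Since $Xz=\chi w$, one finds
$|Xz_1|_0\lesssim|\chi w|_0+\lambda^{-1}\sN$. Apply Lemma~\ref{lem:Hautus} to $z_1$.
With \eqref{eq:trace0}, this yields
$$
|w|_1\lesssim\sigma\sN+\lambda^2\sD+\lambda|\chi w|_0 .
$$
With a partition of unity, write $\chi=\chi_1+\chi_2$, where $\chi_1$ is supported
in $\{\alpha>0\}$ and $\chi_2$ extends to a smooth function on $\M$ supported in
$\{a>0\}$. Then, $|\chi_1w|_0\lesssim\sD$. The trace inequality and \eqref{eq:H1}
give
$$
|\chi_2w|_0^2\lesssim\|\chi_2u\|\,\|\chi_2u\|_{H^1(\M)}\lesssim\sD(\sigma\sN+\sD).
$$
Thus, $\lambda|\chi w|_0\lesssim\sigma\sN+\lambda^2\sD$, and \eqref{eq:trace2}
follows.
\end{proof}

\section{Spectral properties and resolvent estimates}\label{sec:resolvent}

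\subsection{Spectral properties}\label{sec:spectral}
The following facts are proven as in \cite{BGLR}. By the Lax--Milgram theorem,
$u\mapsto(Pu,\dnu u_{|\Gamma_1})$ is a bijection from $\mathscr D$ onto
$L^2(\M)\times L^2(\Gamma_1)$. Its inverse is compact with values in $H^1$, and it
maps smooth data to smooth functions. Hence, $A$ has a compact inverse, and
$\Cinf(\M)\cap H^1_{\Gamma_0}(\M)$ is dense in $\mathscr D$ for the graph norm. For
$U=(u,v,v_{|\Gamma_1})\in D(A)$, Green's formula gives
\begin{equation}\label{eq:dissipation}
-\Re(AU,U)_\Hs=\|a^{1/2}v\|^2+|\alpha^{1/2}v|_0^2 .
\end{equation}
By the Lumer--Phillips theorem, $A$ generates a contraction semigroup. If
$AU=i\sigma U$ with $\sigma\in\R\setminus\{0\}$, then \eqref{eq:dissipation} gives
$au=0$ and $\alpha u=0$. Thus, $P_\sigma u=0$ and $B_\sigma u=0$. Either $u$
vanishes on an open set, or its Cauchy data vanish on an open part of $\Gamma_1$.
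Unique continuation gives $U=0$. Therefore, $A$ has no spectrum on $i\R$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:resolvent}
Suppose $p\in[1,2]$ and $\sN\leq Ce^{C\sigma^p}\sD$ for all large $\sigma$ and all
$u\in\Cinf(\M)\cap H^1_{\Gamma_0}(\M)$. Then, \eqref{eq:Rp} holds.
\end{lemma}
\begin{proof}
By density, the assumption holds for $u\in\mathscr D$. By complex conjugation and
Section~\ref{sec:spectral}, it suffices to consider large positive $\sigma$.
Suppose $U=(u,v,v_{|\Gamma_1})$ and $(i\sigma-A)U=F=(f_0,f_1,f_2)$. Then,
$$
v=i\sigma u-f_0,\qquad P_\sigma u=f_1+i\sigma f_0-av,\qquad
B_\sigma u=mf_2+i\sigma mf_0-\alpha v .
$$
The right-hand side of \eqref{eq:dissipation} equals $\Re(F,U)_\Hs$. Hence,
$\sD\lesssim\sigma\|F\|_\Hs+\|F\|_\Hs^{1/2}\|U\|_\Hs^{1/2}$. By \eqref{eq:H1},
$$
\|U\|_\Hs\lesssim\sigma\sN+\sD+\|F\|_\Hs
\lesssim e^{C\sigma^p}\big(\|F\|_\Hs+\|F\|_\Hs^{1/2}\|U\|_\Hs^{1/2}\big).
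$$
The Young inequality concludes the proof.
\end{proof}

Assume surface control. Insert \eqref{eq:trace2} in \eqref{eq:key}, with
$\tau=C_0\sigma$ and $C_0$ large. The term $C\sigma\sN/\tau$ is absorbed, which
gives $\sN\leq Ce^{C\sigma}\sD$. Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:resolvent} and \eqref{eq:BD}.\qed

\begin{remark}\label{rem:two}
In any geometry, \eqref{eq:trace1} gives $|w|_1\lesssim\sigma^2(\sN+\sD)$. The same
argument with $\tau=C_0\sigma^2$ proves \eqref{eq:Rp} with $p=2$. This is the
estimate of \cite{BGLR}, here for the slightly more general
System~\eqref{eq:system}.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:mass}}
Since $\Gamma_+$ meets every component, there exists a Morse function $\psi_1$ on
$\Gamma_1$ whose critical points all lie in $\Gamma_+$. Set $m=e^{\gamma\psi_1}$.
By the formula for a conformal change, the Hessian of the function $m^2$ for the
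metric $m^2g_\pa$ is
$$
2\gamma m^2\big(\nabla^2\psi_1+\gamma|\nabla\psi_1|^2g_\pa\big),
$$
where $\nabla$ refers to $g_\pa$. For $\gamma$ large, it is positive definite on
the compact set $\Gamma_1\setminus\Gamma_+$. Along a complete geodesic contained in
this set, the bounded function $m^2$ would be uniformly convex, which is
impossible.\qed

\section{Interior damping in an analytic geometry}\label{sec:analytic}

Suppose $\M$, $g$, and $m$ are analytic near the component $\Gamma_*$. Fix a collar
$Z=\Gamma_*\times[0,\ell]$, with $\ell>0$ as small as needed.

\begin{proposition}[surface quasi-modes]\label{prop:quasimodes}
There exist $C,c>0$ such that, for every large integer $K$, there exist $\sigma>0$
with $K\leq\sigma^2\leq CK$ and $v\in\mathscr D$ supported in $Z$ with
$$
|v_{|\Gamma_*}|_0=1,\qquad B_\sigma v=0,\qquad\|P_\sigma v\|\leq Ce^{-c\sigma^2},
\qquad\|e^{c\sigma^2r}v\|\leq C .
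$$
\end{proposition}
The proof occupies Sections~\ref{sec:penalized} and~\ref{sec:Agmon}.

\subsection{A penalized eigenvalue problem}\label{sec:penalized}
In $Z$, write the Riemannian density as $\kappa\,dr\,\mu_\pa$, where $\mu_\pa$ is
that of $g_\pa$. Set $Q_r=-\kappa\Delta_{g_r}$. The operators $Q_r$,
$\kappa(\cdot,r)$, and $m$ fulfill the assumptions of Lemma~\ref{lem:conjugation},
uniformly for $r\in[0,\ell]$. With the notation of Section~\ref{sec:weights}, set
$\Pi=\sum_{j<K}\pi_j$. On $\mathcal V=\{u\in H^1(Z);\ u_{|r=\ell}=0\}$, define
\begin{align*}
\mathfrak q(u,u')&=\int_0^\ell\Big((\kappa\pa_ru,\pa_ru')_\pa+(Q_ru,u')_\pa
+K^2(\Pi u,u')_\pa\Big)dr,\\
\mathfrak b(u,u')&=\int_0^\ell(\kappa u,u')_\pa\,dr+(mu_{|r=0},u'_{|r=0})_\pa,
\end{align*}
and introduce the norms
$$
\|u\|_K^2=\int_0^\ell\big(|\pa_ru|_0^2+|(J+K)u|_0^2\big)dr,\qquad
[w]_K=|(J+K)^{1/2}w|_0 .
$$
Set $Rw=(1-r/\ell)e^{-r(J+K)}w$. Uniformly in $K$, one has
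\begin{equation}\label{eq:norms}
\mathfrak q(u,u)\eqsim\|u\|_K^2,\qquad[u_{|r=0}]_K\leq\|u\|_K,\qquad
\|Rw\|_K\lesssim[w]_K .
\end{equation}
The first relation follows from $K|(1-\Pi)w|_0\leq|Jw|_0$. The second follows by
integrating $\pa_r[u]_K^2$. The third is checked on each eigenspace of $J$.

The form $\mathfrak b$ is positive definite and compact with respect to
$\mathfrak q$. Thus, the problem
\begin{equation}\label{eq:eigen}
\mathfrak q(u,u')=\lambda\,\mathfrak b(u,u')\quad\text{for all }u'\in\mathcal V
\end{equation}
has a discrete spectrum, given by the min-max principle.

\begin{lemma}\label{lem:existence}
For any $C_1\geq1$, there exists $C_2$ such that \eqref{eq:eigen} has an eigenvalue
in $(C_1K,C_2K]$ for all large $K$.
\end{lemma}
\begin{proof}
Let $\mathcal F_t$ be the range of $\mathbf 1_{[0,t]}(J)$. If
$u_{|r=0}\perp\mathcal F_t$, then \eqref{eq:norms} gives
$\mathfrak b(u,u)\lesssim(K^{-2}+t^{-1})\mathfrak q(u,u)$. Choose $t=C_3K$ with
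$C_3$ large. Then, for $K$ large, at most $\dim\mathcal F_t$ eigenvalues are less
than or equal to $C_1K$. On the other hand, for $u=Rw$ with $w\in\mathcal F_{2t}$,
one has $\mathfrak q(u,u)\lesssim(2t+K)|w|_0^2$, so
$\mathfrak q(u,u)\leq C_2K\,\mathfrak b(u,u)$ for some $C_2$. Hence, at least
$\dim\mathcal F_{2t}$ eigenvalues are less than or equal to $C_2K$. By Weyl's law,
$\dim\mathcal F_{2t}>\dim\mathcal F_t$ for $t$ large.
\end{proof}

\subsection{An Agmon estimate in frequency and depth}\label{sec:Agmon}
Suppose $u$ solves \eqref{eq:eigen} with $\mathfrak b(u,u)=1$ and
$\lambda\in(C_1K,C_2K]$, where $C_1$ is chosen below. Set
$$
\Theta=\sum_je^{\delta\max(2K-j,0)}\pi_j,\qquad\Xi=e^{\delta Kr}\Theta,
$$
and write $T^\delta=\Theta T\Theta^{-1}$. The map $\Xi$ is an automorphism of
$\mathcal V$. Set $U=\Xi u$, $w=u_{|r=0}$, and $z=U_{|r=0}=\Theta w$. Taking
$u'=\Xi U'$ in \eqref{eq:eigen} gives
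\begin{equation}\label{eq:conjugated}
\mathfrak q_\delta(U,U')=\lambda\,(m^\delta z,U'_{|r=0})_\pa
\quad\text{for all }U'\in\mathcal V,
\end{equation}
where
\begin{align*}
\mathfrak q_\delta(U,U')=\int_0^\ell\Big(
&\big(\kappa^\delta(\pa_r-\delta K)U,(\pa_r+\delta K)U'\big)_\pa
+(Q_r^\delta U,U')_\pa\\
&+K^2(\Pi U,U')_\pa-\lambda(\kappa^\delta U,U')_\pa\Big)dr .
\end{align*}
By Lemma~\ref{lem:conjugation}, the form $\mathfrak q_\delta-\mathfrak q$ is
$O(\delta+\lambda K^{-2})$ for the norm $\|\cdot\|_K$, and $m^\delta-m=O(\delta)$ on
$L^2$. Fix $\delta>0$ small. Then, for $K$ large, $\mathfrak q_\delta$ is bounded
and coercive for $\|\cdot\|_K$, and $\Re(m^\delta z,z)_\pa\gtrsim|z|_0^2$. These
constants do not depend on $C_1$ or $C_2$; only the threshold for $K$ does.

First, take $U'=U-Rz$ in \eqref{eq:conjugated}. Its trace vanishes, so
$\mathfrak q_\delta(U,U)=\mathfrak q_\delta(U,Rz)$, and thus
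$\|U\|_K\lesssim[z]_K$. Second, take $U'=U$. This gives
$$
\lambda|z|_0^2\lesssim\|U\|_K^2\lesssim[z]_K^2\leq3K|z|_0^2+[w]_K^2 ,
$$
where the last inequality holds because $\Theta=1$ on $\{J\geq2K\}$. By
\eqref{eq:norms}, $[w]_K^2\lesssim\mathfrak q(u,u)=\lambda$. Choose $C_1$ so large
that the term $3K|z|_0^2$ is absorbed by the left-hand side. One obtains
$|z|_0\lesssim1$, and then $\|U\|_K\lesssim\lambda^{1/2}\eqsim K^{1/2}$.

The operator $\Theta$ commutes with $J$ and satisfies $\Theta\geq1$. Moreover,
$\Theta\geq e^{\delta K}$ on the range of $\Pi$. Hence,
\begin{equation}\label{eq:Agmon}
\|e^{\delta Kr}u\|_K\lesssim K^{1/2},\qquad
\|\Pi u\|_{L^2(Z)}\lesssim e^{-\delta K}.
\end{equation}
In particular, $\|e^{\delta Kr}u\|_{L^2(Z)}\lesssim K^{-1/2}$. Since
$\mathfrak b(u,u)=1$, this implies $|w|_0\eqsim1$.

Set $\sigma=\lambda^{1/2}$. Equation \eqref{eq:eigen} means that
$P_\sigma u=-K^2\kappa^{-1}\Pi u$ in $Z$ and $B_\sigma u=0$ on $\Gamma_*$. Set
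$v=\zeta(r)u/|w|_0$, where $\zeta$ is smooth, equal to $1$ on $[0,\ell/2]$, and
vanishes near $\ell$. Then, $B_\sigma v=0$ and
$$
|w|_0\,P_\sigma v=-K^2\zeta\kappa^{-1}\Pi u+[P,\zeta]u .
$$
By \eqref{eq:Agmon}, both terms are $O(e^{-cK})$ in $L^2$. As $\sigma^2\eqsim K$,
this proves Proposition~\ref{prop:quasimodes}.\qed

\subsection{Proofs of Theorem~\ref{thm:analytic} and
Proposition~\ref{prop:intermediate}}
Set $p=2$ in the case of the theorem, and $p=2\beta/(\beta+1)\in[1,2)$ in the case
of the proposition. In both cases, the claim is
$\En_k(t)\eqsim(\log t)^{-2k/p}$.

\smallskip\noindent\textbf{Lower bounds.}
Let $v$ be given by Proposition~\ref{prop:quasimodes}. In the first case, $av=0$ if
$\ell$ is small. In the second case,
$$
\|av\|\lesssim\sup_{r>0}e^{-r^{-\beta}-c\sigma^2r}\leq e^{-c'\sigma^p}.
$$
In both cases, $\alpha v=0$ on $\Gamma_1$. The image of
$(v,i\sigma v,i\sigma v_{|\Gamma_1})$ by $i\sigma-A$ is thus
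$(0,P_\sigma v+i\sigma av,0)$. After normalization, one has a unit vector
$W_0\in D(A)$ with $\eps:=\|(i\sigma-A)W_0\|_\Hs\lesssim e^{-c\sigma^p}$. Duhamel's
formula gives $\|e^{tA}W_0-e^{it\sigma}W_0\|_\Hs\leq t\eps$. As $A^{-1}$ is bounded,
$\|A^{-k}W_0-(i\sigma)^{-k}W_0\|_\Hs\leq C_k\eps$. Hence,
$$
\|e^{tA}A^{-k}W_0\|_\Hs\geq\sigma^{-k}-C_k(1+t)e^{-c\sigma^p}.
$$
For $t$ large, choose $K$ such that $2\log t\leq c\sigma^p\lesssim\log t$. The lower
bound follows.

\smallskip\noindent\textbf{Upper bounds.}
For the theorem, use Remark~\ref{rem:two} and \eqref{eq:BD}. For the proposition,
return to the notation of Section~\ref{sec:Carleman}, where now $\Gamma=\emptyset$.
Suppose $\sigma$ is large and set $\rho=\sigma^{-2/(\beta+1)}$, so that
$\sigma^2\rho=\rho^{-\beta}=\sigma^p$. Choose a smooth $\zeta$ equal to $1$ on
$[0,2]$ and to $0$ on $[3,\infty)$. Apply Proposition~\ref{prop:Carleman} to
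$\zeta(r/\rho)u$. This function vanishes in $\omega$, and $\varphi\lesssim\rho$ on
its support. Thus,
$$
|w|_0\leq\frac C\tau|w|_1
+Ce^{C\tau\rho}\big(\|f\|+\rho^{-2}\|u\|_{H^1(2\rho<r<3\rho)}\big).
$$
The Caccioppoli inequality gives
$$
\|u\|_{H^1(2\rho<r<3\rho)}\lesssim\|f\|+(\sigma+\rho^{-1})\|u\|_{L^2(\rho<r<4\rho)}
\lesssim e^{C\sigma^p}\sD .
$$
Take $\tau=C_0\sigma^2$ and insert the resulting bound for $|w|_0$ in
\eqref{eq:trace1}. For $C_0$ large, the term $|w|_1$ on the right is absorbed, and
$|w|_1\lesssim\sigma\sN+e^{C\sigma^p}\sD$. Now use \eqref{eq:key}, with $\tau$ a
large multiple of $\sigma$. Since $p\geq1$, this gives $\sN\leq Ce^{C\sigma^p}\sD$.
Conclude with Lemma~\ref{lem:resolvent} and \eqref{eq:BD}.\qed

\section{Optimality}\label{sec:optimality}

This section proves Theorem~\ref{thm:criterion}. The main step turns any undamped
geodesic into a closed one that carries exponentially accurate quasi-modes.

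\begin{lemma}\label{lem:trap}
Suppose $(\mathcal N,g)$ is a smooth Riemannian manifold without boundary, of
dimension $n\geq1$. Suppose a complete geodesic has a compact closure contained in
an open set $O$. For any $\eps>0$, there exist a smooth metric $\tilde g$, equal to
$g$ outside a compact subset of $O$, with $\|\tilde g-g\|_{\Con^1}\leq\eps$, numbers
$k_j\to+\infty$, and functions $\phi_j\in\Cinf_c(O)$ such that
$$
\|\phi_j\|_{L^2}=1,\qquad
\|(\Delta_{\tilde g}+k_j^2)\phi_j\|_{L^2}\leq Ce^{-ck_j},
$$
for some $C,c>0$ independent of $j$.
\end{lemma}
A proof is given in Section~\ref{sec:trap} below.

\subsection{Proof of Theorem~\ref{thm:criterion}}
Suppose (1) holds. By compactness, there exist $T,\delta>0$ such that every unit
speed geodesic of $g_\pa$ meets $\{a+\alpha>2\delta\}$ at some time in $[-T,T]$. If
$\tilde g_\pa$ is $\Con^1$-close to $g_\pa$, the Christoffel symbols are uniformly
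close. By the Gr\"onwall inequality, geodesics of the two metrics with the same
initial data are then uniformly close on $[-T,T]$. Hence, all geodesics of
$\tilde g_\pa$ meet $\{a+\alpha>\delta\}$, where $\tilde a+\tilde\alpha>0$ if the
dampings are close. Thus, (1) is an open condition, and Theorem~\ref{thm:main}
gives (2). Clearly, (2) implies (3).

Suppose now that (1) fails, and let $\eps>0$ be small. Then, $a$ and $\alpha$ vanish
on the closure of some complete geodesic of $\Gamma_1$. Set
$\tilde a=\max(a-\eps,0)$ and $\tilde\alpha=\max(\alpha-\eps,0)$. These functions
are not both zero. They vanish on $O\times[0,\ell]$ and on $O$ respectively, for
some $\ell>0$ and some neighborhood $O$ of this closure. Let $\tilde g_\pa$, $k_j$,
$\phi_j$ be given by Lemma~\ref{lem:trap} on $(\Gamma_1,g_\pa)$. Choose
$\zeta\in\Cinf_c([0,1);[0,1])$ equal to $1$ on $[0,1/2]$, and set
$$
\tilde g=dr^2+g_r+\zeta(r/\rho)(\tilde g_\pa-g_r)
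$$
near $\Gamma_1$, with $\tilde g=g$ elsewhere. For $\rho\leq\ell$ small,
$(\tilde g,\tilde a,\tilde\alpha)$ is at distance $O(\eps)$ from $(g,a,\alpha)$.
Moreover, $\tilde g$ is a product metric for $r\leq\rho/2$.

As in \cite[Section~6]{BGLR}, define $\sigma_j>0$ by $\sigma_j^4+\sigma_j^2=k_j^2$
and set
$$
v_j=\zeta(2r/\rho)\,e^{-\sigma_j^2r}\phi_j .
$$
For the new configuration, $B_{\sigma_j}v_j=0$ and
$\|P_{\sigma_j}v_j\|\lesssim e^{-c\sigma_j^2}$, since $k_j\eqsim\sigma_j^2$. Both
dampings vanish on the support of $v_j$, and its trace has norm one. Testing the
resolvent with $(v_j,i\sigma_jv_j,i\sigma_j\phi_j)$ gives
$\|(i\sigma_j-A)^{-1}\|_{\mathscr L(\Hs)}\gtrsim e^{c\sigma_j^2}$. Thus, (3)
fails.\qed

\begin{remark}\label{rem:one}
Take the flat cylinder $\M=\mathbb T^{d-1}\times[0,1]$ with $a=0$ and $m=\alpha=1$.
Apply Lemma~\ref{lem:trap} in the interior of $\M$, near a closed geodesic. The new
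system fulfills the surface control condition, and
$\|(ik_j-A)^{-1}\|_{\mathscr L(\Hs)}\gtrsim e^{ck_j}$. Hence, the exponent in
Theorem~\ref{thm:main} is optimal in every dimension.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:trap}}\label{sec:trap}
If $n=1$, then $O$ contains a circle, and its eigenfunctions can be used. Suppose
$n\geq2$ and let $\eta>0$ be small. Three preliminary facts are needed.

\smallskip\noindent\emph{A closed curve.}
By compactness, there are two distant times at which the positions and the
velocities of the geodesic are arbitrarily close. The geodesic arcs of unit length
at these times are then $\Con^2$-close. Interpolating between them gives a smooth
closed immersed curve $\curve\subset O$ with geodesic curvature less than $\eta$.
After a $\Con^2$-small perturbation, $\curve$ is in general position. It is embedded
if $n\geq3$. If $n=2$, its only self-intersections are finitely many transversal
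double points. In Fermi coordinates $(s,y)$ along $\curve$, with $s$ the arclength
and a parallel normal frame,
\begin{equation}\label{eq:Fermi}
g=\big(1-2\,\mathsf k(s)\cdot y\big)ds^2+|dy|^2+O(|y|^2),
\end{equation}
where $\mathsf k$ is the curvature vector.

\smallskip\noindent\emph{Gluing.}
Suppose $g_1$ is a smooth metric near $\curve$ such that
\begin{equation}\label{eq:jet}
g_1=g\quad\text{and}\quad|\nabla(g_1-g)|\leq C\eta\qquad\text{on }\curve .
\end{equation}
Let $\chi_\rho$ be a cut-off equal to $1$ near $\curve$, supported within distance
$\rho$ of $\curve$, with $0\leq\chi_\rho\leq1$ and $|d\chi_\rho|\leq4/\rho$. Then,
$\tilde g=g+\chi_\rho(g_1-g)$ equals $g_1$ near $\curve$, and
$\|\tilde g-g\|_{\Con^1}\leq C'\eta+O(\rho)$, where $C'$ does not depend on
$\curve$. It thus suffices to find such a $g_1$, with $C$ independent of $\eta$,
that has the required quasi-modes in any given neighborhood of $\curve$.

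\smallskip\noindent\emph{A potential well.}
Suppose $V\geq0$ is smooth on the ball $\{|y|\leq\rho\}$ and vanishes only at $0$.
Suppose $\Delta'=\varrho^{-1}\operatorname{div}(\varrho\nabla\cdot)$ with $\varrho$
smooth and positive. Let $Y$ be the normalized Dirichlet ground state of
$-\Delta'+\mu^2V$ and $e(\mu)$ its eigenvalue. As $\mu\to\infty$,
\begin{equation}\label{eq:well}
0<e(\mu)\lesssim\mu,\qquad\|Y\|_{H^1(|y|>\rho/2)}\lesssim e^{-c\mu}.
\end{equation}
The first bound follows from a test function at the scale $\mu^{-1/2}$. The second
is the usual Agmon estimate. It follows from the identity
$$
\int\Big(|\nabla(e^{\mu\vartheta}Y)|^2
+\big(\mu^2(V-|\nabla\vartheta|^2)-e(\mu)\big)e^{2\mu\vartheta}Y^2\Big)\varrho\,dy=0,
$$
with $\vartheta=c_0\max(|y|-\rho/4,0)$ and $c_0>0$ small. Below, $\chi(y)$ is a
radial cut-off supported in $\{|y|<\rho\}$ and equal to $1$ for $|y|\leq\rho/2$.

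\medskip\noindent\textbf{Case $n\geq3$.}
Let $\ell$ be the length of $\curve$. A tubular neighborhood of $\curve$ is the
quotient of $\R\times\{|y|<\rho\}$ by $(s,y)\sim(s+\ell,\mathsf Ry)$, for some
orthogonal matrix $\mathsf R$. The metric
$$
g_1=(1-|y|^2)ds^2+|dy|^2
$$
is well defined there, and it satisfies \eqref{eq:jet} by \eqref{eq:Fermi}. Take
$\varrho=(1-|y|^2)^{1/2}$, $V=|y|^2/(1-|y|^2)$, and $\mu\in2\pi\N/\ell$. The ground
state $Y$ is simple, hence radial. Thus, $e^{i\mu s}Y(y)$ is well defined, and it is
annihilated by $\Delta_{g_1}+k^2$ with $k^2=\mu^2+e(\mu)$. By \eqref{eq:well}, the
functions $\chi(y)e^{i\mu s}Y(y)$ are the required quasi-modes, after normalization.

\medskip\noindent\textbf{Case $n=2$.}
The double points cannot be removed. The model metric is chosen flat near them, so
that the two branches can share it.

First, straighten $\curve$ near each double point. In normal coordinates centered
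there, a branch is the graph of a function that vanishes with its derivative at $0$
and has a second derivative $O(\eta)$ near $0$. Cut off this function at a small
scale, so that it vanishes near $0$. The branch becomes a geodesic near the double
point, its curvature remains $O(\eta)$, and no intersection is created. Second,
interpolate between $g$ and the Euclidean metric of these coordinates in a still
smaller ball. The two metrics agree to first order at the center, so this change is
arbitrarily $\Con^1$-small. The Gauss lemma identity $\sum_jg_{ij}x_j=x_i$ is
preserved, so radial lines remain geodesics. One may therefore assume that $g$ is
flat and both branches are straight near each double point.

Let $\ell$ be the length of $\curve$, and let $s_i$ be the parameters of the double
points. Choose a smooth positive function $H$ on $\R/\ell\Z$ with
$H=1+(s-s_i)^2$ near each $s_i$. Define a new periodic variable $x$ by
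$dx=H^{-1/2}ds$. Near the point $x_i$ that corresponds to $s_i$, one has
$s-s_i=\sinh(x-x_i)$ and $H=\cosh^2(x-x_i)$. Let $\mathcal T$ be the band
$\{|y|<\rho\}$ over the $x$-circle. It is a cylinder or a M\"obius band, according
to the normal bundle of $\curve$. Equip it with the Liouville metric
$$
g_{\mathcal T}=\big(H(x)-\sin^2y\big)(dx^2+dy^2).
$$
By symmetry, $\{y=0\}$ is a closed geodesic, and its length is $\ell$. Near
$(x_i,0)$, the conformal factor is $|\cosh(x-x_i+iy)|^2$, so $g_{\mathcal T}$ is flat
there.

For $\rho$ small, define an immersion $\Psi:\mathcal T\to O$ by matching the Fermi
coordinates of $\{y=0\}$ with those of $\curve$. It is an isometry near each
$(x_i,0)$, since there both metrics are flat and both curves are straight. If $\rho$
is small, two distinct points with the same image both lie in these neighborhoods.
Hence, $g_1=\Psi_*g_{\mathcal T}$ is a well-defined smooth metric near $\curve$. It
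satisfies \eqref{eq:jet}, by \eqref{eq:Fermi} applied to $g$ and to
$g_{\mathcal T}$.

A product $X(x)Y(y)$ is annihilated by $\Delta_{g_{\mathcal T}}+k^2$ if
$$
-Y''+k^2\sin^2(y)\,Y=e(k)Y,\qquad-X''-k^2HX+e(k)X=0.
$$
Take for $Y$ the Dirichlet ground state on $(-\rho,\rho)$. It is even, so $XY$ is
defined on $\mathcal T$ if $X$ is periodic. The $j$-th periodic eigenvalue of
$-\pa_x^2-k^2H+e(k)$ is continuous in $k$ and positive at $k=0$. By \eqref{eq:well},
it tends to $-\infty$ as $k\to\infty$. Hence, it vanishes at some $k_j$. One has
$k_j\to\infty$, because $k_j^2\max H$ is at least the $j$-th periodic eigenvalue of
$-\pa_x^2$.

Let $X$ be a real periodic solution for a large $k=k_j$. The function
$I=(X')^2+(k^2H-e(k))X^2$ satisfies $|I'|\lesssim I$. One can thus normalize $X$ so
that $I\eqsim k^2$ everywhere, and then $|X|\lesssim1$. For any fixed smooth
$\chi_0\geq0$ with $\chi_0\not\equiv0$, integration by parts gives
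$$
k^2\lesssim\int\chi_0I=2\int\chi_0\big(k^2H-e(k)\big)X^2+\frac12\int\chi_0''X^2,
$$
and therefore $\int\chi_0X^2\gtrsim1$.

Define $\phi_j$ at a point of $O$ as the sum of $\chi(y)X(x)Y(y)$ over its preimages
by $\Psi$, of which there are at most two. Since $\Psi$ is a local isometry for
$g_1$, estimate \eqref{eq:well} gives
$\|(\Delta_{g_1}+k_j^2)\phi_j\|_{L^2}\lesssim e^{-ck_j}$. Choosing $\chi_0$ supported
away from the overlaps shows that $\|\phi_j\|_{L^2}\gtrsim1$. Normalizing $\phi_j$
concludes the proof.\qed

\end{document}
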